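\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\EE}{\mathbb E}
\newcommand{\bbH}{\mathbb H}
\newcommand{\bbJ}{\mathbb J}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\gD}{\mathfrak D}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\wti}{\widetilde}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A Short Proof of Localization on Radial Trees]{A Short Proof of Localization for\\ Anderson Models on Radial Trees}
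\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Anderson localization, Bernoulli disorder, tree graphs}

\begin{abstract}
We give a short proof of the theorems of Damanik, Fillman, and Sukhtaiev on spectral and dynamical localization for metric and discrete radial trees with bounded, possibly Bernoulli, disorder. Furstenberg's positivity theorem is the only result on random matrix products that we use. The size of a solution at two distant sites is bounded by two independent functions of the energy, both small on average. The product rule and Jensen's formula control their product at all energies at once, and localization follows by integration against the spectral measure. No large deviation theorem, Wegner estimate, or regularity of the Lyapunov exponent is needed.
\end{abstract}

\maketitle

{\scriptsize\tableofcontents}

\section{Introduction}

\subsection{Description of Main Results}

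This paper concerns localization on trees whose geometry and vertex couplings are random but depend only on the distance to the root. Damanik, Fillman, and Sukhtaiev \cite{DFS} proved it with no regularity assumption on the disorder. We derive their results, for both metric and discrete trees, from one elementary estimate on transfer matrices.

We start with the continuum model. Let $\wti\mu$ be a probability measure with compact support
\[
\cA\subset\{2,3,\dots\}\times(0,\infty)\times\R,
\]
and let $(\Omega,\mu)=(\cA^{\N},\wti\mu^{\N})$. We write $\omega_n=(b_n,\ell_n,q_n)$ and denote the left shift by $T$. Each $\omega$ determines a metric tree $\Gamma_\omega$. Its root $o$ has one child, every vertex of generation $n\ge1$ has $b_n$ children, and the edges between generations $n-1$ and $n$ have length $\ell_n$. Let $|x|$ be the distance from $x$ to $o$, let $w(t)$ be the number of points with $|x|=t$, and put $t_0=0$, $t_n=\ell_1+\dots+\ell_n$.

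The self-adjoint operator $\bbH_\omega$ in $L^2(\Gamma_\omega)$ acts as $-d^2/dx^2$ on functions $f\in\bigoplus_eH^2(e)$ that are continuous, vanish at $o$, and satisfy
\[
\sum_{e\ni v}\partial_ef(v)=q_nf(v)\quad\text{at each vertex $v$ of generation $n\ge1$.}
\]
Here $\partial_e$ is the derivative pointing into the edge $e$. The associated half-line operator $H_\omega$ in $L^2(\R_+)$ acts as $-d^2/dx^2$ on functions $u\in\bigoplus_nH^2(t_n,t_{n+1})$ with $u(0)=0$ and
\begin{equation}\label{vc}
u(t_n^+)=\sqrt{b_n}\,u(t_n^-),\qquad \sqrt{b_n}\,u'(t_n^+)=u'(t_n^-)+q_nu(t_n^-),\qquad n\ge1.
\end{equation}
Multiplication by $|x|$ is denoted by $|X|$. A subset of $\R$ is called discrete if it has no finite accumulation point.

\begin{theorem}\label{half}
Assume that $\cA$ has at least two points. There is a discrete set $\gD\subset\R$ such that the following holds for $\mu$-almost every $\omega$.
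\begin{enumerate}
\item[(i)] $H_\omega$ has pure point spectrum, and its eigenfunctions with eigenvalues outside $\gD$ decay exponentially.
\item[(ii)] For each compact interval $I\subset\R\setminus\gD$ and each $p>0$ there is $C=C(\omega,I,p)$ such that for all $\psi\in L^2(\R_+)$,
\begin{equation}\label{dl}
\sup_{t\in\R}\big\|(1+|X|)^p\chi_I(H_\omega)e^{-itH_\omega}\psi\big\|\le C\big\|(1+|X|)^{p+5}\psi\big\|.
\end{equation}
\end{enumerate}
\end{theorem}

The right side of \eqref{dl} is finite if $\psi(x)=O(e^{-\log^\gamma x})$ at infinity for some $\gamma>1$. Thus Theorem~\ref{half} contains \cite[Theorem~1.1]{DFS}. The next statement is \cite[Theorem~1.2]{DFS}.

\begin{theorem}\label{tree}
With $\cA$ and $\gD$ as in Theorem~\ref{half}, the following holds for $\mu$-almost every $\omega$.
\begin{enumerate}
\item[(i)] $\bbH_\omega$ has pure point spectrum. For every eigenfunction $f$ with eigenvalue outside $\gD$ there are $C,\lambda>0$ such that
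\begin{equation}\label{decay}
|f(x)|\le \frac{Ce^{-\lambda|x|}}{\sqrt{w(|x|)}}\quad\text{for all }x.
\end{equation}
\item[(ii)] For each compact interval $I\subset\R\setminus\gD$, each $p>0$, and each compact set $\mathcal K\subset\Gamma_\omega$,
\[
\sup_{t\in\R}\big\||X|^p\chi_I(\bbH_\omega)e^{-it\bbH_\omega}\chi_{\mathcal K}\big\|<\infty.
\]
This holds in operator norm, and hence also if $\chi_{\mathcal K}$ is read as a vector.
\end{enumerate}
\end{theorem}

In the discrete model, the triples $\omega_n=(b_n,p_n,q_n)$, $n\ge1$, are independent, and their common law has compact support $\cA\subset\{2,3,\dots\}\times(0,\infty)\times\R$. The triple $\omega_0$ at the root is either one more independent copy or is fixed, in which case we allow $b_0=1$. A vertex $x$ of generation $|x|=n\ge0$ has $b_n$ children, joined to it by edges of weight $p(x,y)=p_n$. As before, $w(n)$ is the number of vertices of generation $n$. The operator is
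\[
(\bbJ_\omega f)(x)=\sum_{y\sim x}p(x,y)\big(q_{|x|}f(x)-f(y)\big).
\]
Following \cite[Hypothesis~5.2]{DFS}, we assume one of two alternatives:
\begin{enumerate}
\item[(S)] $p\equiv1$, and $\cA$ has at least two points;
\item[(A)] $q\equiv0$, and $p\sqrt b$ is not constant on $\cA$.
\end{enumerate}

\begin{theorem}\label{disc}
Assume {\rm(S)} or {\rm(A)}. There is a set $\mathcal D\subset\R$ with at most one element such that the following holds.
\begin{enumerate}
\item[(i)] Almost surely, $\bbJ_\omega$ has pure point spectrum, and every eigenfunction with eigenvalue outside $\mathcal D$ satisfies \eqref{decay} for some $C,\lambda>0$.
\item[(ii)] For each compact interval $I\subset\R\setminus\mathcal D$ there is $\theta>0$ such that, almost surely, for all vertices $x,y$,
\begin{equation}\label{ddl}
\sup_{t\in\R}\big|\langle\delta_x,\chi_I(\bbJ_\omega)e^{-it\bbJ_\omega}\delta_y\rangle\big|\le\frac{C(\omega,I,y)\,e^{-\theta|x|}}{\sqrt{w(|x|)}}.
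\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}\label{scope}
We compare these statements with the arXiv version of \cite{DFS}.
\begin{enumerate}
\item The propagator bound in \cite[Theorem~1.4]{DFS} is written in terms of $\dist(x,y)$ and the number of descendants of $y$ in generation $|x|$. These quantities are at most $|x|+|y|$ and $w(|x|)$, so \eqref{ddl} implies that bound.
\item That theorem ends with the assertion that the sum of the left side of \eqref{ddl} over $|x|\ge R$ is exponentially small in $R$. This is false in general; see Remark~\ref{counter}. It is true for the sum of the squares, by \eqref{ddl}.
\item The intermediate results of \cite{DFS} also relate the rate of decay to the Lyapunov exponent. The three main theorems do not assert this, and we do not prove it.
\end{enumerate}
\end{remark}

The idea of the proof is as follows. Let $U_n(E)$ be the Cauchy data at the $n$th vertex of the solution that obeys the boundary condition. For $m<n$ we construct independent random functions $f,g$ of $E$, with values in $[0,1]$, such that
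\[
\|U_m\|^2\le f\sum_{k\le2n}\|U_k\|^2,\qquad \|U_n\|^2\le g\sum_{k\le 2n}\|U_k\|^2 .
\]
At each fixed energy, $\EE f$ and $\EE g$ are exponentially small in $n-m$. Both functions have total variation $O(n)$ on $I$. Since $(fg)'=f'g+fg'$, independence shows that $\EE\sup_Ifg$ is small. It remains to integrate against the spectral measure, for which $\int_I\|U_k\|^2\,d\rho$ is bounded in $k$.

\subsection{Background}

Carmona, Klein, and Martinelli \cite{CKM} proved localization on $\mathbb Z$ for Bernoulli potentials, and Damanik, Sims, and Stolz \cite{DSS} treated the continuum. Both works use multi-scale analysis. Single-scale proofs were later given by Bucaj et al.\ \cite{B1}, Jitomirskaya and Zhu \cite{JZ}, Gorodetski and Kleptsyn \cite{GK}, and Macera and Sodin \cite{MS}. For radial metric trees, Hislop and Post \cite{HP} handled absolutely continuous disorder by spectral averaging. The proof in \cite{DFS} adapts \cite{B1}. It combines a large deviation theorem, H\"older continuity of the Lyapunov exponent, elimination of double resonances, the Avalanche Principle, and a count of localization centers.

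The shortest earlier argument we know, and the one closest to ours, is that of Macera and Sodin for block Jacobi matrices. They observe that the resonant energies of a box form a bounded number of intervals per unit length of the box. If two such independent sets meet, then an endpoint of one lies in the other, and this event is controlled by a fixed-energy estimate \cite[Section~2.3]{MS}. Our use of the product rule is a smooth form of their observation, and the credit for this mechanism is theirs.

The simplification lies in the steps before and after it. In \cite{MS}, the fixed-energy estimate requires large deviation bounds and a Wegner-type estimate, and the argument uses continuity of the Lyapunov exponent. Localization is then deduced by Schnol's lemma and iterated resolvent expansions. Here the function $g$ is chosen so that a lower bound on the growth of a single vector suffices, and localization follows from one integration. In return, \cite{MS} covers strips and gives the sharp rate, which we do not obtain.

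Several other ingredients are known. Lemma~\ref{neg} is a standard negative moment bound, found in \cite{CKM}, and we prove it by a compactness argument of the kind used in \cite{FK}. Lemma~\ref{cramer} is a norm version of the representation of a solution by its boundary values, which is also used in \cite{DFS}. Counting zeros by Jensen's formula is classical. Locating exceptional energies by a commutator is the method of \cite{B2,DFS}, and the use of a quotient of two transfer matrices in Lemma~\ref{dreg} is likewise standard. Beyond textbook facts we quote three results: the decomposition of radial trees, the Weyl--Titchmarsh expansion, and Furstenberg's theorem (Theorems~\ref{dec}, \ref{wt}, and~\ref{fur}). No result of \cite{DFS} is used.

Section~\ref{s2} collects the deterministic facts. Section~\ref{s3} contains the main estimate and the proof of Theorem~\ref{half}. Theorems~\ref{tree} and~\ref{disc} are deduced in Sections~\ref{s4} and~\ref{s5}.

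\part{Localization on Metric Radial Trees}

\section{Spectral Theory for a Fixed Tree}\label{s2}

In this section $\omega\in\Omega$ is fixed.

\subsection{Reduction to the Half-Line}

Consider the indices $i=o$ and $i=(v,k)$, where $v$ is a vertex of generation $n\ge1$ and $1\le k<b_n$. Set $n(o)=0$ and $\xi_o\equiv1$. For $i=(v,k)$, set $n(i)=n$, and let $\xi_i$ equal $\sqrt{w(t_n)}\,e^{2\pi\mathrm ijk/b_n}$ on the $j$th forward branch at $v$ and zero elsewhere. On each sphere $\{|x|=t\}$, those functions $\xi_i/\sqrt{w(t)}$ that do not vanish form an orthonormal basis. Define
\begin{equation}\label{W}
(W_iu)(x)=\frac{\xi_i(x)\,u(|x|-t_{n(i)})}{\sqrt{w(|x|)}},\qquad u\in L^2(\R_+).
\end{equation}

\begin{theorem}[\cite{Car,NS}; see {\cite[Appendix~A]{HP}} for vertex couplings]\label{dec}
The map $W=\bigoplus_iW_i$ is unitary from $\bigoplus_iL^2(\R_+)$ onto $L^2(\Gamma_\omega)$, and
\[
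W^*\bbH_\omega W=\bigoplus_iH_{T^{n(i)}\omega}.
\]
\end{theorem}

Each value of $n(i)$ is taken by only finitely many $i$.

\subsection{Transfer Matrices and the Eigenfunction Expansion}

Let $u_E$ solve $-u''=Eu$ and \eqref{vc}, with $u_E(0)=0$ and $u_E'(0)=1$. The vectors $U_n(E)=(u_E(t_n^+),u_E'(t_n^+))^\top$ satisfy $U_0=(0,1)^\top$ and $U_n=M^E(\omega_n)U_{n-1}$, where, with $\kappa^2=E$,
\begin{equation}\label{M}
\begin{split}
M^E(b,\ell,q)&=S(b,q)\begin{bmatrix}\cos\kappa\ell&\kappa^{-1}\sin\kappa\ell\\-\kappa\sin\kappa\ell&\cos\kappa\ell\end{bmatrix},\\
S(b,q)&=\frac1{\sqrt b}\begin{bmatrix}b&0\\q&1\end{bmatrix}.
\end{split}
\end{equation}
This matrix is entire in $E$ and has determinant one. For $E$ in a compact set,
\begin{equation}\label{edge}
|u_E(x)|+|u_E'(x)|\le C\|U_n(E)\|,\qquad t_n<x<t_{n+1}.
\end{equation}
Since the edge lengths lie in a compact subset of $(0,\infty)$, we also have the Sobolev inequality
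\begin{equation}\label{sob}
|\varphi(t_n^+)|+|\varphi'(t_n^+)|\le C\big(\|\varphi\|_{L^2(t_n,t_{n+1})}+\|\varphi''\|_{L^2(t_n,t_{n+1})}\big).
\end{equation}
Hence a real $E$ is an eigenvalue of $H_\omega$ if and only if $\sum_n\|U_n(E)\|^2<\infty$. In that case the eigenspace is spanned by $u_E$.

\begin{theorem}[{\cite[Section~9]{EGNT}}]\label{wt}
There is a locally finite Borel measure $\rho$ on $\R$ such that $(\cF\psi)(E)=\int u_E\psi\,dx$, defined for compactly supported $\psi$, extends to a unitary map $L^2(\R_+)\to L^2(\rho)$ that takes $H_\omega$ to multiplication by $E$. For compactly supported $h$, one has $(\cF^{-1}h)(x)=\int u_E(x)h(E)\,d\rho(E)$.
\end{theorem}

To place $H_\omega$ in the setting of \cite{EGNT}, write $u=\sqrt w\,y$ and let $\sigma(x)=\sum_{t_n<x}q_nw(t_n)$. Then \eqref{vc} says that $y$ and $y^{[1]}=wy'-\sigma y$ are continuous. The operator becomes the Dirichlet realization in $L^2(w\,dx)$ of
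\[
y\mapsto w^{-1}\big(-(y^{[1]})'-(\sigma/w)\,y^{[1]}-(\sigma^2/w)\,y\big).
\]
This Sturm--Liouville expression is regular at $0$. It is in the limit point case at infinity by \eqref{sob}.

\begin{lemma}\label{loc}
Let $I$ be a compact interval and let $\chi_n$ be the indicator of $(t_n,t_{n+1})$. Then $\sup_n\int_I\|U_n\|^2\,d\rho<\infty$. Moreover, for all $m,n$ and all Borel functions $h$ with $|h|\le\chi_I$,
\begin{equation}\label{ker}
\|\chi_nh(H_\omega)\chi_m\|\le C\int_I\|U_m\|\,\|U_n\|\,d\rho .
\end{equation}
\end{lemma}

\begin{proof}
Let $h\in L^2(\rho)$ vanish outside $I$ and put $\varphi=\cF^{-1}h$. Then $\varphi\in\dom(H_\omega)$ and $\|\varphi\|+\|\varphi''\|\le C\|h\|$. By \eqref{sob},
\[
\Big\|\int_IU_nh\,d\rho\Big\|=\big\|(\varphi(t_n^+),\varphi'(t_n^+))\big\|\le C\|h\|_{L^2(\rho)}.
\]
Taking for $h$ each component of $\chi_IU_n$ proves the first claim. The second follows from Theorem~\ref{wt}, because $|\cF(\chi_n\psi)|\le C\|U_n\|\,\|\psi\|$ on $I$ by \eqref{edge}.
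\end{proof}

\section{Proof of Localization on the Half-Line}\label{s3}

\subsection{Description of the Random Cocycle}

The main estimate does not depend on the form of \eqref{M}. We state it in a setting that also covers discrete trees.

\begin{hypothesis}\label{hyp}
The probability measure $\wti\mu$ has compact support $\cA$, and $\omega_1,\omega_2,\dots$ are independent with law $\wti\mu$. The map $(E,a)\mapsto M^E(a)\in\SL(2,\C)$ is continuous on $\C\times\cA$, entire in $E$, and real for real $E$. The nonrandom function $U_0:\C\to\C^2$ is entire, and it is real and nonzero on $\R$.
\end{hypothesis}

For $0\le m\le n$ we put
\[
\Phi_{m,n}(E)=M^E(\omega_n)\cdots M^E(\omega_{m+1}),\qquad U_n(E)=\Phi_{0,n}(E)U_0(E).
\]
We call $E\in\R$ \emph{regular} if the closed group $G_E$ generated by $M^E(\cA)$ is noncompact and preserves no finite nonempty subset of $\R\mathbb P^1$. Throughout Sections~3.1--3.3 we assume Hypothesis~\ref{hyp}, and $I$ is a compact interval of positive length that consists of regular energies.

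Vectors carry the Euclidean norm and matrices the Hilbert--Schmidt norm. We write $[x,y]=\det(x,y)$ for $x,y\in\R^2$. Every $Y\in\SL(2,\R)$ satisfies $[Yx,Yy]=[x,y]$ and $\|Y^{-1}\|=\|Y\|$. The constants $C,c>0$ may change from line to line. They do not depend on $m,n,\omega$, or $E\in I$, and $c$ does not depend on $U_0$.

\begin{theorem}\label{main}
For $0\le m\le n$, the random variable
\[
Z_{m,n}=\sup_{E\in I}\frac{\|U_m(E)\|\,\|U_n(E)\|}{\sum_{k=0}^{2n}\|U_k(E)\|^2}
\]
satisfies $\EE Z_{m,n}\le C(n+1)e^{-c(n-m)}$.
\end{theorem}

\subsection{A Fixed-Energy Bound via Furstenberg's Theorem}

A probability measure $\eta$ on $\R\mathbb P^1$ is \emph{stationary at $E$} if $\eta=\int M^E(a)_*\eta\,d\wti\mu(a)$.

\begin{theorem}[Furstenberg {\cite[Theorems~8.5 and~8.6]{F}}; see also \cite{BL}]\label{fur}
If $E$ is regular and $\eta$ is stationary at $E$, then
\begin{equation}\label{fint}
\iint\log\frac{\|M^E(a)v\|}{\|v\|}\,d\wti\mu(a)\,d\eta(v)>0.
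\end{equation}
\end{theorem}

The integral in \eqref{fint} is the Lyapunov exponent.

\begin{lemma}\label{neg}
Let $E\in I$ and $k,r\ge0$. Let $Y$ be $\Phi_{k,k+r}(E)$ or its transpose, and let $V\ne0$ be a random vector in $\R^2$ independent of $Y$. Then
\[
\EE\min\big\{1,\|V\|^2/\|YV\|^2\big\}\le Ce^{-cr}.
\]
\end{lemma}

\begin{proof}
The transpose of $\Phi_{k,k+r}$ is a product of $r$ independent copies of $M^E(\omega_1)^\top$. These matrices generate $G_E^\top$, which is conjugate to $G_E$ by the rotation through $\pi/2$. So it suffices to treat $Y=\Phi_{0,r}(E)$. By conditioning and scaling, we may take $V$ to be a fixed unit vector $v$.

We claim that there is $N$ such that $\EE\log\|\Phi_{0,N}(E)v\|\ge1$ for all $E\in I$ and all unit vectors $v$. Otherwise, choose a counterexample $(E_N,v_N)$ for each $N$. Let $\eta_N$ be the average over $0\le j<N$ of the laws of the directions of $\Phi_{0,j}(E_N)v_N$. By telescoping, the integral in \eqref{fint} for $(E_N,\eta_N)$ equals
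\[
N^{-1}\,\EE\log\|\Phi_{0,N}(E_N)v_N\|<N^{-1}.
\]
Also, one step of the random walk at energy $E_N$ changes $\eta_N$ by at most $2/N$ in total variation. Along a subsequence, $E_N\to E\in I$ and $\eta_N\to\eta$ weakly. Then $\eta$ is stationary at $E$ and violates \eqref{fint}. This proves the claim.

Choose $K\ge1$ with $\big|\log\|\Phi_{0,j}(E)v\|\big|\le K$ for all $j\le N$, $E\in I$, $\omega$, and unit $v$. Put $s=1/(2K^2)$. Since $e^{-x}\le1-x+x^2$ for $|x|\le1$,
\[
\EE\|\Phi_{0,N}(E)v\|^{-s}\le1-s+s^2K^2=1-s/2 .
\]
Conditioning on successive blocks of length $N$ gives
\[
\EE\|\Phi_{0,r}(E)v\|^{-s}\le e^{sK}(1-s/2)^{\lfloor r/N\rfloor}.
\]
Finally, $\min\{1,x^2\}\le x^s$ for $x\ge0$.
\end{proof}

\subsection{The Two-Site Estimate}

We need two deterministic lemmas. The first one says that if $BA$ is much larger than both $A$ and $B$, then every vector is expanded by $A^{-1}$ or by $B$.

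\begin{lemma}\label{cramer}
For $A,B\in\SL(2,\R)$ and $v\in\R^2$,
\[
\|BA\|\,\|v\|\le\|A\|\,\|Bv\|+\|B\|\,\|A^{-1}v\|.
\]
\end{lemma}

\begin{proof}
Apply Cramer's rule $[x,y]v=[v,y]x+[x,v]y$ to $x=Ae_i$ and $y=B^{-1}e_j$, where $e_1,e_2$ is the standard basis. This gives
\[
|[BAe_i,e_j]|\,\|v\|\le|[Bv,e_j]|\,\|Ae_i\|+|[e_i,A^{-1}v]|\,\|B^{-1}e_j\|.
\]
Now take the $\ell^2$ norm over $i,j\in\{1,2\}$.
\end{proof}

Let $E_0$ be the midpoint of $I$, and let $\Delta=\{E\in\C:|E-E_0|\le|I|\}$.

\begin{lemma}\label{var}
Let $P,Q$ be entire, with $0\le P\le Q$ and $Q>0$ on $I$. Suppose that $|P|,|Q|\le\Lambda Q(E_0)$ on $\Delta$. Then $h=P/Q$ satisfies
\[
\int_I|h'(E)|\,dE\le\log_2(4e\Lambda).
\]
\end{lemma}

\begin{proof}
For $t\in[0,1]$, let $N(t)$ be the number of solutions of $h=t$ in $I$. These are zeros of $(P-tQ)/Q(E_0)$. This function is bounded by $2\Lambda$ on $\Delta$ and equals $h(E_0)-t$ at the center. Since $I$ lies in the concentric disk of half the radius, Jensen's formula gives
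\[
N(t)\le\log_2\frac{2\Lambda}{|h(E_0)-t|},\qquad t\ne h(E_0).
\]
The function $h$ is piecewise monotone on $I$ with values in $[0,1]$, so $\int_I|h'|=\int_0^1N(t)\,dt$. It remains to note that $\int_0^1\log_2|a-t|^{-1}\,dt\le\log_2(2e)$ for $a\in[0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $Z_{m,n}\le1$, we may assume that $r=\lfloor(n-m)/2\rfloor\ge1$. Put $A=\Phi_{n-r,n}$ and $B=\Phi_{n,n+r}$, and define functions on $I$ by
\[
f=\frac{\|U_m\|^2}{\|U_m\|^2+\|U_{m+r}\|^2},\qquad
g=\frac{\|A\|^2+\|B\|^2}{\|A\|^2+\|B\|^2+\|BA\|^2}.
\]
The function $f$ depends only on $\omega_1,\dots,\omega_{m+r}$, and $g$ only on $\omega_{n-r+1},\dots,\omega_{n+r}$. As $m+r\le n-r$, they are independent.

\smallskip\noindent\textbf{Step 1.} \emph{We have $Z_{m,n}^2\le\sup_Ifg$.}
Let $\Sigma=\sum_{k=0}^{2n}\|U_k\|^2$. Clearly $\|U_m\|^2\le f\Sigma$. Lemma~\ref{cramer} with $v=U_n$ and the Cauchy--Schwarz inequality give
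\[
\|BA\|^2\|U_n\|^2\le\big(\|A\|^2+\|B\|^2\big)\big(\|U_{n-r}\|^2+\|U_{n+r}\|^2\big).
\]
Adding $(\|A\|^2+\|B\|^2)\|U_n\|^2$ to both sides yields $\|U_n\|^2\le g\Sigma$.

\smallskip\noindent\textbf{Step 2.} \emph{For each $E\in I$, both $\EE f(E)$ and $\EE g(E)$ are at most $\varepsilon:=Ce^{-cr}$.}
For $f$, apply Lemma~\ref{neg} with $V=U_m$ and $Y=\Phi_{m,m+r}$. For $g$, note that $\|A\|^2+\|B\|^2=\sum_i(\|Ae_i\|^2+\|B^\top e_i\|^2)$, and that $\|BA\|$ dominates both $\|BAe_i\|$ and $\|A^\top B^\top e_i\|$. Hence
\[
g\le\sum_{i=1}^2\bigg(\min\Big\{1,\frac{\|Ae_i\|^2}{\|BAe_i\|^2}\Big\}+\min\Big\{1,\frac{\|B^\top e_i\|^2}{\|A^\top B^\top e_i\|^2}\Big\}\bigg).
\]
Since $A$ and $B$ are independent, Lemma~\ref{neg} applies to each of the four terms.

\smallskip\noindent\textbf{Step 3.} \emph{For every $\omega$, both $\int_I|f'|$ and $\int_I|g'|$ are at most $C(n+1)$.}
Each squared norm in $f$ and $g$ is a sum of squares of entries, and so it extends from $I$ to an entire function. The one-step matrices and $U_0$ are uniformly bounded on $\Delta$. Hence the numerators and denominators are at most $e^{C(n+1)}$ in modulus there. The inverses of the one-step matrices are also bounded, so the denominators are at least $e^{-C(n+1)}$ at $E_0$. Now apply Lemma~\ref{var}.

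\smallskip\noindent\textbf{Step 4.} By the product rule,
\[
\sup_Ifg\le f(E_0)g(E_0)+\int_I\big(|f'|\,g+f\,|g'|\big)\,dE .
\]
Take expectations and use independence, together with $g\le1$ in the first term:
\[
\EE Z_{m,n}^2\le\varepsilon+\int_I\big(\EE|f'|\;\EE g+\EE f\;\EE|g'|\big)\,dE\le C(n+1)\varepsilon .
\]
The theorem follows from $\EE Z_{m,n}\le(\EE Z_{m,n}^2)^{1/2}$.
\end{proof}

\begin{corollary}\label{cor}
There is $\theta>0$, independent of $U_0$, such that the following holds for almost every $\omega$. If $\rho$ is any Borel measure on $I$ with $\sup_k\int_I\|U_k\|^2\,d\rho<\infty$, then
\begin{equation}\label{corr}
\int_I\|U_m\|\,\|U_n\|\,d\rho\le C_{\omega,\rho}\,(m+1)^4e^{-\theta|n-m|},\qquad m,n\ge0.
\end{equation}
Moreover, $\|U_n(E)\|=O(e^{-\theta n/2})$ as $n\to\infty$ for $\rho$-almost every $E\in I$.
\end{corollary}

\begin{proof}
Let $\theta=c/2$ with $c$ from Theorem~\ref{main}. Since $n+1\le(m+1)(n-m+1)$, the series
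\[
\sum_{0\le m\le n}(m+1)^{-4}e^{\theta(n-m)}(2n+1)Z_{m,n}
\]
has finite expectation. Thus its terms are almost surely bounded. For $m\le n$, the definition of $Z_{m,n}$ gives
\[
\int_I\|U_m\|\,\|U_n\|\,d\rho\le(2n+1)Z_{m,n}\,\sup_k\int_I\|U_k\|^2\,d\rho.
\]
This proves \eqref{corr} for $m\le n$, and the case $m>n$ follows by symmetry. Taking $m=0$, we see that $\|U_0\|\sum_ne^{\theta n/2}\|U_n\|$ is $\rho$-integrable, and hence finite $\rho$-almost everywhere.
\end{proof}

\subsection{The Exceptional Energies}

We now return to the matrices \eqref{M}.

\begin{proposition}\label{reg}
If $\cA$ has at least two points, then all real energies outside a discrete set $\gD$ are regular.
\end{proposition}

\begin{proof}
Choose distinct points $(b,\ell,q)$ and $(b',\ell',q')$ of $\cA$ with $\ell\ge\ell'$, and let $M_1(E)$ and $M_2(E)$ be their transfer matrices. Let $\gD$ be the set of real zeros of the entire function
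\[
\tr M_1\cdot\tr M_2\cdot\det(M_1M_2-M_2M_1).
\]
We use the following fact: two $2\times2$ matrices have a common eigenvector in $\C^2$ if and only if their commutator is singular. It is checked at once by putting one of them in Jordan form.

Let $E\in\R\setminus\gD$. Since $M_j^2=(\tr M_j)M_j-1$, the squares $M_1^2$ and $M_2^2$ have no common eigenvector in $\C^2$. Thus $G_E$ is not conjugate to a group of rotations, and so it is not compact. It cannot preserve a set of one or two directions, because both squares would fix them. It cannot preserve a larger finite set either, because it would then be finite. Hence $E$ is regular.

It remains to show that none of the three factors vanishes identically. For the traces, take $\kappa=\pi/\ell$ and $\kappa=\pi/\ell'$ in \eqref{M}. For the determinant, we choose a nonscalar matrix $N$ and a sequence $\kappa_j\to\infty$ with $\inf_j|\sin\kappa_j\ell'|>0$, as follows.
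\begin{itemize}
\item If $\ell=\ell'$, take $\kappa_j=(j+\frac12)\pi/\ell$ and $N=S(b,q)S(b',q')^{-1}$. Then $M_1M_2^{-1}=N$.
\item If $\ell>\ell'$, take $\kappa_j$ among the multiples of $\pi/\ell$, which is possible since $\sin(j\pi\ell'/\ell)\not\to0$. Take $N=S(b,q)$, which is nonscalar since $b\ge2$. Then $M_1(\kappa_j^2)=\pm N$.
\end{itemize}
In both cases, a common eigenvector of $M_1(\kappa_j^2)$ and $M_2(\kappa_j^2)$ lies in one of the at most two eigendirections of $N$. But no fixed vector is an eigenvector of $M_2(\kappa_j^2)$ for large $j$. Indeed, the image of $(0,1)^\top$ has nonzero first entry. The image of $(1,z)^\top$ has bounded first entry, while its second entry is $-\kappa_j\sin(\kappa_j\ell')/\sqrt{b'}+O(1)$. So the commutator is invertible at $E=\kappa_j^2$ for large $j$.
\end{proof}

\subsection{Spectral and Dynamical Localization}

\begin{proof}[Proof of Theorem~\ref{half}]
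Take $\gD$ from Proposition~\ref{reg}. There are countably many compact intervals in $\R\setminus\gD$ such that every compact interval in $\R\setminus\gD$ lies in one of them. So it suffices to treat one such interval $I$. Fix $\omega$ as in Corollary~\ref{cor}. By Lemma~\ref{loc}, the corollary applies to the measure $\rho$ of Theorem~\ref{wt}.

(i) For $\rho$-almost every $E\in I$, the solution $u_E$ decays exponentially by \eqref{edge}, and so $E$ is an eigenvalue. The eigenvalues of $H_\omega$ are exactly the atoms of $\rho$. Hence $\rho$ is purely atomic on $I$, and $u_E$ decays exponentially for every eigenvalue $E\in I$. The countable set $\gD$ supports no continuous measure, so the whole spectrum is pure point.

(ii) Let $h(E)=\chi_I(E)e^{-itE}$. By \eqref{ker} and \eqref{corr}, uniformly in $t$,
\begin{align*}
\|(1+|X|)^ph(H_\omega)\psi\|
&\le C_\omega\sum_{m,n\ge0}(n+1)^p(m+1)^4e^{-\theta|n-m|}\|\chi_m\psi\|\\
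&\le C_\omega'\sum_{m\ge0}(m+1)^{p+4}\|\chi_m\psi\|.
\end{align*}
The Cauchy--Schwarz inequality now gives \eqref{dl}.
\end{proof}

\section{Localization for Random Metric Trees}\label{s4}

Theorem~\ref{tree}(i) concerns every eigenfunction, not just those in a suitable basis. We must therefore exclude eigenvalues shared by infinitely many summands in Theorem~\ref{dec}.

\begin{lemma}\label{disj}
Assume Hypothesis~\ref{hyp} with $U_0$ equal to a constant unit vector $e$, and let $I$ be a compact interval of regular energies. Let $k\ge1$, and suppose that for every $\omega$ the entire function $E\mapsto[U_k(E),e]$ is not identically zero. Then, almost surely, there is no $E\in I$ for which both $(U_n(E))_{n\ge0}$ and $(\Phi_{k,n}(E)e)_{n\ge k}$ are square summable.
\end{lemma}

\begin{proof}
The event that such an $E$ exists is Borel, being a countable union of projections of compact subsets of $\Omega\times I$. The determinant $[U_n,\Phi_{k,n}e]$ does not depend on $n$, so such an $E$ satisfies $[U_k(E),e]=0$. This confines $E$ to a finite set determined by $\omega_1,\dots,\omega_k$. Condition on these variables. For each $E$ in the finite set, Lemma~\ref{neg} gives
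\[
\EE\sum_{n\ge k}\min\{1,\|\Phi_{k,n}(E)e\|^{-2}\}<\infty,
\]
and hence $\|\Phi_{k,n}(E)e\|\to\infty$ almost surely.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tree}]
For very negative $E$, all entries of the matrices \eqref{M} are positive. Thus Lemma~\ref{disj} applies with $e=(0,1)^\top$ and every $k\ge1$. Since $T$ preserves $\mu$, the following holds for almost every $\omega$: each $H_{T^n\omega}$ satisfies the conclusions of Theorem~\ref{half}, and no two of these operators share an eigenvalue outside $\gD$. Fix such an $\omega$.

(i) By Theorem~\ref{dec}, $\bbH_\omega$ has pure point spectrum. Let $f$ be an eigenfunction with eigenvalue $E\notin\gD$. Each nonzero component $W_i^*f$ is an eigenfunction of $H_{T^{n(i)}\omega}$ with eigenvalue $E$. These components all have the same $n(i)$, so there are finitely many of them. Each decays exponentially, and \eqref{W} gives \eqref{decay} on the open edges. The bound extends to the vertices because $f$ is continuous and $w$ is left-continuous.

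(ii) Let $\mathcal K\subset\{|x|\le R\}$, and let $\psi$ be supported in $\mathcal K$. Then $W_i^*\psi$ vanishes except for the finitely many $i$ with $t_{n(i)}<R$, and it is supported in $[0,R]$. Since $|X|^pW_i=W_i(t_{n(i)}+|X|)^p$, it suffices to apply \eqref{dl} to each of these components and add the results.
\end{proof}

\part{Localization on Discrete Radial Trees}

\section{Localization for Random Discrete Trees}\label{s5}

We assume (S) or (A). We condition on $\omega_0$, so that it is fixed in the arguments below.

\subsection{Decomposition into Jacobi Matrices}

Put $\alpha_n=-p_n\sqrt{b_n}$ for $n\ge0$, $\beta_0=b_0q_0$, and $\beta_n=(b_n+1)q_n$ for $n\ge1$. Under either assumption, $(\alpha_n,\beta_n)$ is a nonconstant continuous function of $\omega_n\in\cA$ for $n\ge1$. Let $J^{(k)}$ be the Jacobi matrix in $\ell^2(\{k,k+1,\dots\})$ given by
\[
(J^{(k)}u)_n=\alpha_{n-1}u_{n-1}+\beta_nu_n+\alpha_nu_{n+1},
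\]
with the first term omitted for $n=k$.

The following decomposition is a variant of Breuer's \cite{Br}. Let $\xi_o\equiv1$. For each vertex $v$, now including the root, and each $1\le k<b_{|v|}$, let $\xi_{(v,k)}$ equal $\sqrt{w(|v|)}\,e^{2\pi\mathrm ijk/b_{|v|}}$ on the $j$th child of $v$ and its descendants, and zero elsewhere. Put $n(o)=0$ and $n(v,k)=|v|+1$. For $u\in\ell^2(\{n(i),n(i)+1,\dots\})$, define
\[
(W_iu)(x)=\frac{\xi_i(x)\,u_{|x|}}{\sqrt{w(|x|)}}.
\]
The functions $\xi_i/\sqrt{w(n)}$ with $n(i)\le n$ are orthonormal on generation $n$, and there are $w(n)$ of them. Hence $W=\bigoplus_iW_i$ is unitary. Substitution gives $\bbJ_\omega W_i=W_iJ^{(n(i))}$, where at the vertex $v$ one uses that the roots of unity sum to zero. Thus
\begin{equation}\label{ddec}
W^*\bbJ_\omega W=\bigoplus_iJ^{(n(i))}.
\end{equation}

For a solution of the eigenvalue equation, the vectors $U_n=(u_{n+1},\alpha_nu_n)^\top$ obey $U_n=M^E(\omega_n)U_{n-1}$, where
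\[
M^E(\omega_n)=\frac1{\alpha_n}\begin{bmatrix}E-\beta_n&-1\\\alpha_n^2&0\end{bmatrix},\qquad n\ge1.
\]
For $J^{(0)}$ we normalize $u_0=1$, so that $U_0=((E-\beta_0)/\alpha_0,\alpha_0)^\top$. For $J^{(1)}$ we take $u_0=0$ and $u_1=1$, so that $U_0=(1,0)^\top$. Hypothesis~\ref{hyp} holds in both cases. The matrices $J^{(k)}$ with $k\ge2$ are shifted copies of $J^{(1)}$.

\begin{lemma}\label{dreg}
The set $\mathcal D$ of real energies that are not regular has at most one element. It is empty if $\alpha$ is constant on $\cA$.
\end{lemma}

\begin{proof}
Choose two distinct values $(\alpha,\beta)$ and $(\alpha',\beta')$, with matrices $M_1$ and $M_2$. In the projective coordinate $z$ of $(z,1)^\top$,
\[
M_1z=\frac{E-\beta-1/z}{\alpha^2},\qquad M_1M_2^{-1}z=\frac{(\alpha')^2z+\beta'-\beta}{\alpha^2}.
\]
The second map is a nontrivial increasing affine map, so $G_E$ is not compact. Its only periodic points are $\infty$ and, if $\alpha\ne\alpha'$, one finite fixed point $z_0$. Neither depends on $E$.

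Let $F$ be a finite nonempty set preserved by $G_E$. It consists of such periodic points, and $F\ne\{\infty\}$ because $M_1\infty\ne\infty$. Thus $\alpha\ne\alpha'$ and $z_0\in F\subset\{z_0,\infty\}$. If $z_0\ne0$, then $M_1z_0$ is finite and must equal $z_0$, which determines $E$. If $z_0=0$, then $M_1z_0=\infty\in F$. This forces $M_1\infty=0$, that is, $E=\beta$.
\end{proof}

\subsection{Spectral and Dynamical Localization}

\begin{proof}[Proof of Theorem~\ref{disc}]
As before, it suffices to fix a compact interval $I\subset\R\setminus\mathcal D$ of positive length. Let $k\in\{0,1\}$ and let $\rho$ be the spectral measure of $J^{(k)}$ for the cyclic vector $\delta_k$. The $u_n(E)$, $n\ge k$, are its orthonormal polynomials, and
\[
\langle\delta_n,h(J^{(k)})\delta_m\rangle=\int h\,u_nu_m\,d\rho .
\]
In particular, $\int\|U_n\|^2\,d\rho\le1+\sup_j\alpha_j^2$, and Corollary~\ref{cor} applies. We argue as in the proof of Theorem~\ref{half}(i) and use shift invariance. Almost surely, every $J^{(k)}$, $k\ge0$, has pure point spectrum in $I$ with exponentially decaying eigenvectors, and
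\begin{equation}\label{jac}
\sup_{|h|\le\chi_I}|\langle\delta_n,h(J^{(k)})\delta_m\rangle|\le C_{\omega,k,m}\,e^{-\theta n},\qquad m,n\ge k.
\end{equation}
The rate $\theta$ depends neither on $k$ nor on $\omega_0$.

(i) For $U_0=e=(1,0)^\top$ and $k\ge1$, the function $[U_k,e]=-\alpha_ku_k$ is a nonzero polynomial in $E$. By Lemma~\ref{disj}, almost surely no two of the matrices $J^{(k)}$, $k\ge1$, share an eigenvalue in $I$. By \eqref{ddec}, the spectrum of $\bbJ_\omega$ is pure point, and an eigenfunction with eigenvalue in $I$ is a finite sum of terms $W_iu$ with $u$ exponentially decaying. This gives \eqref{decay}.

(ii) By \eqref{ddec},
\[
\langle\delta_x,h(\bbJ_\omega)\delta_y\rangle=\sum_i\frac{\xi_i(x)\overline{\xi_i(y)}}{\sqrt{w(|x|)\,w(|y|)}}\,\langle\delta_{|x|},h(J^{(n(i))})\delta_{|y|}\rangle .
\]
Only the finitely many $i$ with $n(i)\le|y|$ contribute, and each $\xi_i$ is bounded. Hence \eqref{jac} implies \eqref{ddl}.
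\end{proof}

\begin{remark}\label{counter}
The left side of \eqref{ddl} need not be summable in $x$. Take $b\equiv4$, $p\equiv1$, and let $q$ take the two values $0$ and $1/10$. Then $\mathcal D=\emptyset$. Let $I=[-1,1]$ and $y=o$.

Almost surely $q$ has arbitrarily long runs of zeros, so $[-4,4]\subset\sigma(J^{(0)})$. The spectrum is pure point, so $J^{(0)}$ has a normalized eigenvector $\varphi$ with eigenvalue $E\in I$, and $\varphi_0\ne0$. Since $|(E-\beta_n)/\alpha_n|\le3/4$, the matrix taking $(\varphi_n,\varphi_{n-1})$ to $(\varphi_{n+1},\varphi_n)$ and its inverse have operator norm at most $7/4$. Thus $|\varphi_n|+|\varphi_{n+1}|\ge c\,(4/7)^n$ with $c>0$. Averaging in time against $e^{itE}$ gives
\[
\sup_{t>0}|\langle\delta_x,\chi_I(\bbJ_\omega)e^{-it\bbJ_\omega}\delta_o\rangle|\ge\frac{|\varphi_0\varphi_{|x|}|}{\sqrt{w(|x|)}}.
\]
For every $R$, the sum over $|x|\ge R$ is therefore at least $|\varphi_0|\sum_{n\ge R}2^n|\varphi_n|=\infty$.
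\end{remark}

\end{document}
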